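# The reduction theorem of optimal uncertainty quantification without Choquet theory or separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owhadi, Scovel, Sullivan, McKerns and Ortiz proved that the supremum of an expectation over product measures, under $n'$ joint moment constraints and $n_i$ moment constraints on the $i$-th factor, is unchanged when the $i$-th marginal is restricted to $n'+n_i+1$ atoms. Their proof uses Choquet theory. The shortest known alternative uses Richter's theorem, whose proofs rest on separating a point from a non-closed convex set. We give a self-contained proof of about one page that uses neither. Its key step is a change of density that turns one moment constraint into the total-mass constraint.

## 1. The theorem

Write $\mu(f)=\int f\,d\mu$, componentwise for vector-valued $f$. A measure is *finitely atomic* if it has the form $\sum_{l=1}^k a_l\delta_{x_l}$ with $k\ge0$ and all $a_l>0$. Let $\Delta_n(\Omega)$ be the set of probability measures on $\Omega$ of this form with $k\le n+1$.

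Let $X_1,\dots,X_m$ be measurable spaces, and give $X=X_1\times\dots\times X_m$ the product $\sigma$-algebra. Let
$$
g:X\to\mathbb R^{n'},\qquad g^i:X_i\to\mathbb R^{n_i}\quad(1\le i\le m),\qquad r:X\to\mathbb R
$$
be measurable. Collect the constraint functions into
$$
G(x)=\big(g(x),g^1(x_1),\dots,g^m(x_m)\big)\in\mathbb R^N,\qquad N=n'+n_1+\dots+n_m .
$$
For any set $C\subseteq\mathbb R^N$, let $\mathcal A$ be the set of products $\mu=\mu_1\otimes\dots\otimes\mu_m$ of probability measures such that $G$ is $\mu$-integrable and $\mu(G)\in C$. Put
$$
\mathcal A_\Delta=\{\mu\in\mathcal A:\ \mu_i\in\Delta_{n'+n_i}(X_i)\text{ for all }i\}.
$$

**Theorem.** *Suppose that $\mu(r)$ is defined in $[-\infty,+\infty]$ for every $\mu\in\mathcal A$. Then, with $\sup\emptyset=-\infty$,*
$$
\sup_{\mu\in\mathcal A}\mu(r)=\sup_{\nu\in\mathcal A_\Delta}\nu(r).
$$

The main theorem of [1], Theorem 4.1, is the case where the $X_i$ are Suslin spaces and $C=(-\infty,0]^N$. Remark 4.2 of [1] allows $C$ to be a product of closed intervals. The printed statement of Theorem 4.1 leaves the constraint $\mu(G)\le0$ implicit on the left-hand side. The sentence after it and its proof impose this constraint, as they must.

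## 2. Previous proofs and what is new

**Extreme points.** Hoeffding [2] obtained a reduction of this kind for independent real variables. The proof in [1] replaces the marginals one at a time. Each replacement uses Winkler's description of the extreme points of a moment set [3] and the non-compact Choquet theorem of von Weizsäcker and Winkler [4]. The extension to quasi-convex objectives in [5] rests on the same results.

Pinelis [6] gave an elementary treatment of the extreme points. To show that they suffice for the supremum, he either adds hypotheses or quotes [3]. For a single factor, Henrion, Kružík and Weis [7] recently simplified the description of the extreme points and replaced the Choquet theorem by an argument based on Richter's theorem.

**Richter's theorem.** This result of Richter [8] and Rogosinski [9] says that, on any probability space, the means of $d$ integrable functions are reproduced by a probability measure with at most $d+1$ atoms. It gives the shortest previous route that I know:

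1. Apply Richter's theorem to the constraints and the objective.
2. Remove the surplus atom by linear dependence.
3. Repeat for each factor, as in [1].

For one factor, steps 1 and 2 are standard; see [10, §6.6] and, recently, [11, Proposition 2.2]. This route already needs no topology on the $X_i$, and I take it as the benchmark.

Its difficulty lies in step 1. The proofs of Richter's theorem that I know use separating or supporting hyperplanes; see [12] and [13, Theorem 1.13]. In the shortest version, one supposes that the mean lies outside the convex hull of the range and separates the two. The measure is then concentrated on a hyperplane, and one inducts on the dimension [14, Appendix B.2]. The convex hull need not be closed, so this needs the separation theorem for arbitrary convex sets.

**What is new.** The contribution is the proof of Lemma 1 below, which I have not found in the literature. It is about as long as the deduction of Richter's theorem from the separation theorem, and it replaces both that deduction and the separation theorem itself. The whole reduction theorem then follows from basic integration theory, including Fubini's theorem, and the linear dependence of $n+2$ vectors in $\mathbb R^{n+1}$.

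The other two steps are known, and are proved here in full. Lemma 2 is Carathéodory's argument, and Lemma 3 is the factor-by-factor replacement of [1]. I do not claim that the statements of the lemmas, or the removal of the Suslin hypothesis, are new.

The proof of Lemma 1 has two antecedents. Eliminating an equation by sorting points according to a sign goes back to Fourier and Dines [15]. It also underlies the classical decomposition of a centred law into two-point laws; see [16]. Moving a positive weight from the functions to the measure is a known way to reduce Richter's theorem to the case of bounded functions [17]. Here the weight is chosen so that it lowers the number of constraints.

## 3. Proof

**Lemma 1.** *Let $\mu$ be a finite measure on a measurable space $\Omega$, and let $f=(f_1,\dots,f_n):\Omega\to\mathbb R^n$ and $r:\Omega\to\mathbb R$ be integrable. Then there is a finitely atomic measure $\nu$ on $\Omega$ with*
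$$
\nu(1)=\mu(1),\qquad \nu(f)=\mu(f),\qquad \nu(r)\ge\mu(r). \tag{1}
$$

*Proof.* We use induction on $n$. If $\mu=0$, take $\nu=0$. Otherwise, subtract constants from $f$ and $r$ so that $\mu(f)=0$ and $\mu(r)=0$; this does not affect (1). It now suffices to find a *nonzero* finitely atomic $\nu$ with $\nu(f)=0$ and $\nu(r)\ge0$, because such a $\nu$ can be rescaled to have mass $\mu(1)$.

If $n=0$, take $\nu=\delta_x$ with $r(x)\ge0$. Such a point exists, since otherwise $\mu(r)<0$.

If $n\ge1$, split $\Omega$ into the three sets $\Omega_s=\{\operatorname{sign}f_n=s\}$, $s\in\{-1,0,1\}$. Put $w=|f_n|$ on $\Omega_{\pm1}$ and $w=1$ on $\Omega_0$. Then $w$ is positive and integrable, and
$$
f_n=s\,w\quad\text{on }\Omega_s. \tag{2}
$$
On each $\Omega_s$, apply the induction hypothesis to the finite measure $w\,d\mu$, the $n-1$ functions $f_1/w,\dots,f_{n-1}/w$, and the objective $r/w$. These functions are integrable for $w\,d\mu$. Write the resulting finitely atomic measure as $w\,d\nu_s$. Then (1) reads
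$$
\nu_s(w)=\int_{\Omega_s}w\,d\mu,\qquad
\nu_s(f_j)=\int_{\Omega_s}f_j\,d\mu\quad(j<n),\qquad
\nu_s(r)\ge\int_{\Omega_s}r\,d\mu .
$$
By (2), the first equality gives the second for $j=n$ as well. Hence $\nu=\nu_{-1}+\nu_0+\nu_1$ satisfies $\nu(f)=0$ and $\nu(r)\ge0$. It is nonzero because $\nu(w)=\mu(w)>0$. $\square$

**Lemma 2.** *In Lemma 1, $\nu$ can be chosen with at most $n+1$ atoms.*

*Proof.* Take $\nu=\sum_{l=1}^k a_l\delta_{x_l}$ satisfying (1) with $k$ minimal. If $k>n+1$, there is a nonzero $b\in\mathbb R^k$ with
$$
\sum_l b_l=0,\qquad \sum_l b_lf(x_l)=0 .
$$
Replacing $b$ by $-b$ if necessary, assume that $\sum_l b_lr(x_l)\le0$. Some $b_l$ is positive, so we may put $t=\min\{a_l/b_l:b_l>0\}$. The weights $a_l-tb_l$ are nonnegative, at least one is zero, and the measure with these weights still satisfies (1). This contradicts minimality. $\square$

**Lemma 3.** *Let $\mu=\bigotimes_i\mu_i$ be a product of probability measures for which $G$ and $r$ are integrable. Then there is $\nu=\bigotimes_i\nu_i$ with $\nu_i\in\Delta_{n'+n_i}(X_i)$ for all $i$, $\nu(G)=\mu(G)$ and $\nu(r)\ge\mu(r)$.*

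*Proof.* Write $\mu=\mu_1\otimes\lambda$, where $\lambda$ is the product of the other factors (trivial if $m=1$). By Fubini's theorem, there is a measurable set $E\subseteq X_1$ with $\mu_1(E)=1$ such that $g(x,\cdot)$ and $r(x,\cdot)$ are $\lambda$-integrable for every $x\in E$. Moreover, the functions
$$
\bar g(x)=\int g(x,y)\,\lambda(dy),\qquad \bar r(x)=\int r(x,y)\,\lambda(dy)
$$
are $\mu_1$-integrable on $E$, with integrals $\mu(g)$ and $\mu(r)$.

Apply Lemma 2 to $\mu_1$ on $E$, with $f=(\bar g,g^1)$ and objective $\bar r$. This gives $\nu_1\in\Delta_{n'+n_1}(X_1)$. Its finitely many atoms lie in $E$, so $g$ and $r$ are integrable for $\mu'=\nu_1\otimes\lambda$, and
$$
\mu'(g)=\nu_1(\bar g)=\mu(g),\qquad \nu_1(g^1)=\mu_1(g^1),\qquad \mu'(r)=\nu_1(\bar r)\ge\mu(r).
$$
The other marginals are unchanged. Thus $G$ is $\mu'$-integrable and $\mu'(G)=\mu(G)$, so $\mu'$ again satisfies the hypotheses. Repeat the argument for the factors $2,\dots,m$. $\square$

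*Proof of the Theorem.* The inequality $\ge$ holds because $\mathcal A_\Delta\subseteq\mathcal A$. For the converse, it suffices to show that whenever $\mu\in\mathcal A$ and $c<\mu(r)$ is real, some $\nu\in\mathcal A_\Delta$ has $\nu(r)>c$.

Since $\mu(r)>-\infty$, the negative part of $r$ is $\mu$-integrable. Hence $r_T=\min(r,T)$ is $\mu$-integrable for every real $T$. By monotone convergence, $\mu(r_T)>c$ for large $T$. Apply Lemma 3 with objective $r_T$. The resulting $\nu$ has $\nu(G)=\mu(G)\in C$, so $\nu\in\mathcal A_\Delta$, and
$$
\nu(r)\ge\nu(r_T)\ge\mu(r_T)>c. \qquad\square
$$

## 4. Complements

Nothing in this section is needed for the proof.

**Unknown response functions.** In Corollary 4.4 of [1], the constraints and the objective depend on a response function that ranges over some class. That corollary follows by applying the Theorem to each function in the class and taking the supremum.

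**Attainment.** If the supremum over $\mathcal A$ is finite and attained, Lemma 3 shows that it is attained in $\mathcal A_\Delta$.

**Richter's theorem.** Lemma 2 with $r=0$ is Richter's theorem as stated in Section 2. So that theorem, too, has a proof without separation.

**The number of atoms cannot be lowered.** Fix any $m\ge1$ and $n',n_1,\dots,n_m\ge0$. Take $X_i=\{0,1,\dots,n'+n_i\}$ and $\varepsilon=1/|X|$, and let $r$ be the indicator of $(0,\dots,0)$. Impose the constraints
$$
\mu\{(j,\dots,j)\}\ge\varepsilon\quad(1\le j\le n'),\qquad
\mu_i\{n'+l\}\ge\varepsilon\quad(1\le l\le n_i,\ 1\le i\le m).
$$
The uniform measure is feasible and has objective value $\varepsilon>0$. For every feasible $\mu$, each marginal $\mu_i$ charges all of $1,\dots,n'+n_i$. If $\mu(r)>0$, it also charges $0$. So a positive objective value requires $n'+n_i+1$ atoms in every factor simultaneously.
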